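\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\O{{\mathcal{O}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Frobenius stable 5- and 6-canonical systems]{Frobenius stable 5- and 6-canonical systems on threefolds in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Gorenstein minimal threefold of general type in characteristic $p>0$. Lei Zhang proved that the Frobenius stable system $|S^0_-(X,K_X+nK_X)|$ is nonempty for $n\geq 28$ and birational for $n\geq 42$. We lower these bounds to $4$ and $5$ in every characteristic. We obtain the optimal bounds $3$ and $4$ in every characteristic if $K_X^3\neq 2,4$, and for every volume if $p$ exceeds an absolute constant. In these cases $|5K_X|$ is birational, as it is over $\mathbb{C}$. For irregular minimal threefolds of arbitrary index we lower Zhang's bounds $11$ and $21$ to $7$ and $11$.
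\end{abstract}
\maketitle

\section{Introduction}
\textbf{Conventions:} (1) The ground field $k$ is algebraically closed of characteristic $p>0$, and $q=p^e$. Curves and surfaces are integral. A \emph{minimal threefold} is projective, $\Q$-factorial and terminal, with nef canonical divisor. We call it \emph{Gorenstein} if this divisor is Cartier.
\smallskip

(2) We fix an uncountable algebraically closed field $\Omega$ of infinite transcendence degree over $k$. Points, subschemes and sections on a $k$-variety $X$ are taken over $\Omega$. A closed point is \emph{generic} if it lies on no proper subvariety defined over $k$.
\smallskip

(3) A subscheme $Z$ of length one or two is \emph{admissible} if its points are generic and it is defined over $\overline{k(x)}$ for one, hence each, $x\in Z$. For a subvariety $Y$, we denote by $e_Z(Y)$ the Hilbert--Samuel multiplicity of the ideal of $Z$ on $Y$, summed over the points of $Z\cap Y$. A space of sections \emph{separates} $Z$ if it surjects onto $\O_Z$.
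\bigskip

Over $\mathbb{C}$, the $5$-canonical map of a minimal threefold $X$ of general type is birational when $X$ is Gorenstein \cite{CCZ07} or irregular \cite{CCCJ21}, and $5$ is optimal. The proofs use Kawamata--Viehweg vanishing and Miyaoka's inequality, neither of which is available in characteristic $p$.

Zhang \cite{Zha20} treated both classes in characteristic $p$, using a space of Frobenius stable sections $S^0_-(X,K_X+nK_X)\subseteq H^0(X,(n+1)K_X)$. For Gorenstein $X$ he showed that it is nonzero for $n\geq 28$ and birational for $n\geq 42$ ($18$ and $27$ if $p\geq7$). For irregular $X$ his bounds are $11$ and $21$ ($9$ and $17$ if $p>2$). He also pointed out the large gap between these numbers and the complex ones. We know of no smaller bounds in the literature, even for the complete systems. In related work, Sato \cite{Sat24} proved birationality of adjoint systems on threefolds with bounds depending on further numerical invariants, and R\"osler \cite{Ros26} used adjunction to bound the Seshadri ratios of all but finitely many curves through a point.

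The purpose of this paper is to close the gap for Gorenstein threefolds, except for two volumes in finitely many characteristics, where our bounds exceed the expected ones by one.

\subsection{Effectivity from local positivity}
The first ingredient is a numerical criterion.

\begin{thm}\label{thm:crit}
Let $L$ be a nef and big $\Q$-Cartier Weil divisor on a normal projective threefold $X$, both defined over $k$, and let $Z$ be admissible. Let $0<h\leq\kappa\leq 5h/3$. Assume that for all curves $C$ and surfaces $S$
\begin{equation}\label{eq:hyp}
\kappa L\cdot C\geq e_Z(C),\qquad 2\kappa hL^2\cdot S\geq 3e_Z(S),\qquad \kappa h^2L^3\geq 12\length Z.
\end{equation}
Then $S^0_-(X,K_X+nL)$ separates $Z$ for every integer $n\geq\kappa+h$.
\end{thm}

Its shape is that of Reider's theorem and of the conditional threefold criterion of \cite{BBMT14}. The proof uses the Frobenius jets of Musta\c{t}\u{a} and Schwede \cite{MS14}. It cuts down to a surface in the spirit of \cite{AS95,Hel97,CTX15}, and concludes with the duality argument of \cite{CFHR99}.

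The second ingredient verifies \eqref{eq:hyp} for the canonical divisor.

\begin{thm}\label{thm:mult}
Let $X$ be a Gorenstein minimal threefold of general type, $x$ a generic point and $Z$ an admissible subscheme. Then all curves $C$ and surfaces $S$ satisfy
$$\mult_xC\leq 2K_X\cdot C,\qquad e_Z(C)\leq 3K_X\cdot C,\qquad \mult_xS\leq 2K_X^2\cdot S.$$
If $K_X^3\geq6$, the constants $2,3,2$ can be replaced by $\frac53,\frac52,\frac65$.
\end{thm}

In particular the Seshadri constant of $K_X$ at a generic point is at least $1/2$. In characteristic zero this is Nakamaye's bound for ample line bundles on threefolds \cite{Nak05}. We borrow his count of leading forms, and the chains of curves of Ein, K\"uchle and Lazarsfeld \cite{EKL95}. Their differentiation lemma fails for inseparable families, and we replace it by a variant of Schwede's $F$-adjunction \cite{Sch09}.

\subsection{Effectivity of pluricanonical maps of threefolds}
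The two theorems lead to the main result. Recall that $K_X^3$ is even in the Gorenstein case.

\begin{thm}\label{thm:main}
Let $X$ be a minimal threefold of general type over $k$, and write $S_n=S^0_-(X,K_X+nK_X)$.

(1) If $X$ is Gorenstein, then $S_n\neq0$ for $n\geq4$ and $S_n$ is birational for $n\geq5$.

(2) If $X$ is Gorenstein and $K_X^3\geq 6$, then $S_n\neq0$ for $n\geq3$ and $S_n$ is birational for $n\geq4$.

(3) There is an absolute constant $p_0$ such that, for $p>p_0$, the conclusion of (2) holds for every Gorenstein $X$.

(4) If $X$ is irregular, then $S_n\neq0$ for $n\geq7$ and $S_n$ is birational for $n\geq11$.
\end{thm}

\subsection{Further remarks and questions}
(1) Both bounds in Theorem \ref{thm:main} (2) are optimal. There are smooth examples with $K_X^3=6$ and $|4K_X|$ not birational in every characteristic, and one with $K_X^3=6$ and $S_2=0$ in characteristic $5$ (Section \ref{sec:ex}).
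\smallskip

(2) We do not know whether $S_3\neq0$ and $S_4$ is birational when $K_X^3\in\{2,4\}$ and $p\leq p_0$. Our proof gives no value for $p_0$. We do not expect the bounds in part (4) to be optimal.
\medskip

Section \ref{sec:pre} collects preliminaries, and Section \ref{sec:crit} proves Theorem \ref{thm:crit}. Section \ref{sec:adj} contains adjunction estimates. In Section \ref{sec:vol} they yield a volume inequality and Theorem \ref{thm:mult}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}
In this section $X$ is a normal projective threefold and $L$ a nef and big $\Q$-Cartier Weil divisor, both defined over $k$.

\subsection{Frobenius stable sections}
For a $\Q$-divisor $D$, let $S^e(X,K_X+D)$ be the image of the trace
$$\Tr^e\colon H^0(X,K_X+\lceil qD\rceil)\to H^0(X,K_X+\lceil D\rceil).$$
Its formation commutes with the extension $\Omega/k$. In coordinates at a smooth point, $\Tr^e$ sends $\prod z_i^{qa_i+q-1}dz$ to $\prod z_i^{a_i}dz$ and kills the other monomials. Following \cite[Section 2.2]{Zha20}, put
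$$S^0_-(X,K_X+nL)=\bigcap_\Delta\ \bigcup_{t\in\Q_{>0}}\ \bigcap_e S^e(X,K_X+nL-t\Delta),$$
where $\Delta$ runs over the effective $\Q$-divisors over $k$ with $L-\Delta$ ample. All these spaces lie in the finite dimensional space $H^0(X,K_X+nL)$. So for each $\Delta$, all small $t$ and all $e$,
\begin{equation}\label{eq:S}
S^0_-(X,K_X+nL)\subseteq S^e(X,K_X+nL-t\Delta).
\end{equation}
Equality holds for a suitable $\Delta$, all small $t$, and $e$ large depending on $t$ \cite[Proposition 2.3 (ii)]{Zha20}.

We will use one remark repeatedly. Let $\xi$ be a linear form on a finite dimensional algebra $R$ such that $(f,g)\mapsto\xi(fg)$ is nondegenerate. If $\xi$ kills all products of two elements of a subspace $W$, then $\dim W\leq\frac12\dim R$. We refer to this as \emph{isotropy}.

\subsection{Generic points}\label{sec:gen}
Let $k\subseteq k'\subset\Omega$ be algebraically closed of finite transcendence degree over $k$. Images under $\mathrm{Aut}(\Omega/k')$ are called \emph{$k'$-conjugates}, or \emph{conjugates} if $k'=k$. Conjugation preserves numerical classes and multiplicities. It is transitive on the $k'$-generic points of a $k'$-variety. If a $k'$-subvariety contains a generic point of $X$, then its $k'$-generic points are generic on $X$.

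A generic point is smooth and avoids every divisor defined over $k$. Kodaira's lemma over $k$ therefore gives two facts. The Seshadri constant $\eps_0$ of $L$ at a generic point is positive. If $Y$ has dimension $d$ and contains a generic point, then $L^d\cdot Y>0$, and for divisible $j$ the restriction of $H^0(X,jL)$ to $Y$ has dimension $(L^d\cdot Y+o(1))j^d/d!$.

A linear system defined over $k$ which separates all admissible $Z$ is birational. Indeed, otherwise the fibre through a generic point $x$ has a nonzero tangent vector at $x$, or it is finite and contains a second generic point. Both can be taken over $\overline{k(x)}$.

We write an admissible $Z$ as $(x,y)$, where $y$ is absent, or is a point of the blowup of $X$ at $x$. Thus $y$ is a second point of $X$ or a tangent direction at $x$. For a curve $C$, let $m=\mult_xC$, and let $m'$ be the multiplicity at $y$ of its strict transform ($m'=0$ if $y$ is absent). Then
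\begin{equation}\label{eq:e}
e_Z(C)=m+m',\qquad e_Z(S)\leq \length Z\cdot\max_{z\in Z}\mult_zS
\end{equation}
for every surface $S$. For a tangent direction the ideal of $Z$ is $(z_1^2,z_2,z_3)$, and $e_Z(S)$ is twice the order of $S$ for the weights $(\frac12,1,1)$.

Finally, a minimal threefold $X$ has isolated singularities and remains $\Q$-factorial over $\Omega$. For the latter, note that by \cite[Theorem 1.1]{HW19} $X$ is reached from a log resolution by a minimal model program whose boundary is the exceptional divisor. Each extremal ray is negative on a boundary component, so it is spanned by a rational curve. Hence the Albanese morphism of the resolution descends to $X$. Every divisor class on the resolution over $\Omega$ is the sum of one defined over $k$ and one pulled back from the Albanese variety, and the claim follows.

\subsection{Leading forms}\label{sec:ok}
We use the theory of Okounkov bodies \cite{LM09,KK12}, which holds in any characteristic. Let $\Gamma\subset\mathbb N\times\mathbb N^3$ be a semigroup generating $\mathbb Z^4$, with bounded body $P$. Then $\#\Gamma_j\sim\vol(P)j^3$. Moreover $(j,a)\in\Gamma$ whenever $j\gg0$ and $a/j$ lies in a fixed compact subset of the interior of $P$.

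Let $x$ be generic and $R$ a big $\Q$-Cartier $\Q$-divisor. Let $W_{j,i}$ be the space of degree $i$ Taylor terms at $x$ of the sections of $jR$ of order at least $i$. It is a linear system on $\mathbb P^2$. Put
$$\varphi_R(u)=\limsup_{j\text{ divisible}}\,2j^{-2}\dim W_{j,ju}\leq u^2 .$$
Order monomials first by degree, and form the Okounkov body of $R$ from lowest monomials. Apart from the two extreme values of $u$, $\varphi_R(u)$ is twice the area of the slice $u_1+u_2+u_3=u$. In this range $\varphi_R$ is continuous and depends only on the numerical class of $R$, and $\vol R=3\int\varphi_R$. By Fujita approximation, $\varphi_R(u)$ is also the limit of $j^{-2}$ times the moving self-intersection number of $W_{j,ju}$. See \cite[Sections 2--4]{LM09}.

The next lemma is related to the shape of infinitesimal Okounkov bodies at very general complex points, studied in \cite{FL}.

\begin{lem}\label{lem:mono}
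Let $R$ be defined over $k$, and let $u_0$ be a non-extreme rational value such that every $W_{j,ju_0}$ has a fixed curve. Then $\varphi_R(u)\leq\varphi_R(u_0)$ for $u>u_0$.
\end{lem}
\begin{proof}
We first show that $\bigoplus_iW_{j,i}$ is stable under Hasse derivatives. Take \'etale coordinates, a trivialization and a basis $(s_l)$ of $H^0(jR)$, all over $k$. Suppose that $\sum a_l(x)s_l(x+z)$, with $a_l\in k(X)$, has leading form $F(z)$. Then $\sum a_l(x+t)s_l(x+z)$ has leading form $F(z-t)$ in $(z,t)$. Taking coefficients of monomials in $t$ gives the claim.

Some curve $Y$ is fixed in all the $W_{j,ju_0}$. It is then fixed in $W_{j,i}$ for all $i\geq ju_0$, as one sees by taking powers and multiplying by sections that do not vanish at $x$. By the claim, each $F\in W_{j,i}$ has multiplicity at least $i-ju_0$ along $Y$.

Choose linear coordinates such that $Y\neq\{z_3=0\}$ and $(0:1:0)\in Y$. Order monomials of equal degree by the exponent of $z_3$, then by that of $z_1$. The lowest exponent $(i_1,i_2,i_3)$ of $F$ satisfies $i_2+i_3\leq ju_0$. The $i_1$-th Hasse derivative of $F$ in $z_1$ has lowest exponent $(0,i_2,i_3)$. By convexity, projection along the $u_1$-axis maps the slice at $u$ into the slice at $u_0$.
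\end{proof}

\section{A numerical criterion for Frobenius stable sections}\label{sec:crit}
Let $\fa$ be the ideal of $Z$. When $H$ is very ample, we trivialize it near $Z$ by a global section. The images of $H^0(jH)$ in $\O_{X,Z}$ then increase with $j$.

\subsection{Linear forms supported on a surface}
Fix a very ample divisor $H$ and a surface $S\subset X$, and put $A=H^2\cdot S$. Implied constants may depend on $S,H,Z$.

\begin{lem}\label{lem:genus}
Let $B\subset S$ be a subscheme of pure dimension one without embedded points, and let $\beta=H\cdot B$. Then $-2\chi(\O_B)\leq\beta^2/A+O(\beta)$.
\end{lem}
\begin{proof}
A product of equations of cones over the components of $B$ gives a nonzero section $f$ of $I_B(\beta)$ on $S$. Let $\pi\colon\tilde S\to S$ be a resolution, and let $\O(-D)$ be the divisorial part of $I_B\O_{\tilde S}$. Then $-D$ is $\pi$-nef. Since $0\leq D\leq\pi^*\dv f$, the numerical class of $D$ has size $O(\beta)$. At a point of codimension one, the colengths of $I_B$ and of its extension to the normalization differ by at most the colength of the conductor in the normalization. Hence $H\cdot D=\beta+O(1)$.

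Some multiple of $H$ minus an effective exceptional divisor is ample on $\tilde S$. So $NH-D$ is nef for $N=c\beta$, where $c$ is a large constant. Fujita vanishing gives $h^0(NH-D)\leq\frac12(NH-D)^2+O(\beta)$. Also $H^2(I_B(N))$ is a quotient of $H^2(\O_S(N-\beta))=0$. Therefore
$$\tfrac12AN^2-N\beta-\chi(\O_B)+O(\beta)=\chi(I_B(N))\leq\tfrac12(NH-D)^2+O(\beta).$$
Thus $-2\chi(\O_B)\leq D^2+O(\beta)$, and the Hodge index theorem concludes.
\end{proof}

\begin{lem}\label{lem:surf}
Assume that $H$ satisfies the first two inequalities of \eqref{eq:hyp}. Let $\xi\neq0$ be a linear form on $\O_{S,Z}$ which kills $\fa^{[q]}+\fa^r$ and $H^0(S,jH)$, where $d=r/q\leq3$. Then $j/q\leq\kappa+hd^2/6+o(1)$, uniformly as $q\to\infty$.
\end{lem}
\begin{proof}
Suppose that $t=j/q\geq\kappa+hd^2/6+\eta$ for a fixed $\eta>0$ and arbitrarily large $q$. After lowering $j$ we may assume that $t$ is bounded. Let $J$ be the largest ideal killed by $\xi$, and $\ell$ its colength. Isotropy for $\fa^{\lceil r/2\rceil}$ in $\O_S/J$ gives
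$$\ell\leq e_Z(S)r^2/4+O(q)\leq(\kappa hd^2/6+o(1))Aq^2.$$
Since $t^2\geq4\kappa hd^2/6+\eta^2$, we have $h^0(S,\lfloor j/2\rfloor H)>\ell/2$. By isotropy again, $J$ contains a nonzero section of degree $\lfloor j/2\rfloor$. Let $W\subset S$ be its zero scheme.

By Serre vanishing, $H^0(S,jH)$ surjects onto $H^0(W,jH)$. So the latter does not surject onto $\O_S/J$, and $H^1(W,J\O_W(j))\neq0$. Duality gives a nonzero map $J\O_W(j)\to\omega_W$. The annihilator of its image defines a subscheme $B\subseteq W$ as in Lemma \ref{lem:genus}. The map induces an injection $J\O_B(j)\to\omega_B$, whose cokernel has finite length because the generic lengths agree. Taking Euler characteristics,
$$j\beta\leq\length(\O_B/J\O_B)-2\chi(\O_B),\qquad \beta=H\cdot B\leq jA/2.$$
The length is at most $\ell$. For general $z\in\fa$ it is also at most $\length(\O_{B,Z}/z^q)\leq q\kappa\beta$.

Put $s=\beta/(Aq)\leq t/2$. By Lemma \ref{lem:genus},
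$$s\geq t-\kappa-o(1),\qquad s(t-s)\leq\kappa hd^2/6+o(1).$$
As $s(t-s)$ increases for $s\leq t/2$, we get $t-\kappa\leq hd^2/6+o(1)$, a contradiction.
\end{proof}

\subsection{A lemma on convex bodies}
\begin{lem}\label{lem:convex}
There are $n_1<\kappa+h$ and $U>3/h$, depending only on $\kappa,h$, with the following property. Let $P\subset\mathbb R^3_{\geq0}$ be a convex body which contains the simplex $\sum u_i\leq1/\kappa$ and has $6\kappa h^2\vol P\geq12$. Then $(1,1,1)/n_1$ is interior to $P$, or $P$ has a point with $\sum u_i>U$.
\end{lem}
\begin{proof}
If $(1,1,1)/n_1$ is not interior, then $P$ lies in a half space $\sum a_iu_i\leq1$ with $a_i\leq\kappa$ and $\sum a_i\geq n_1$. We may lower the $a_i$ until $\sum a_i=n_1$. By compactness and continuity it suffices to show that $v:=6\kappa h^2\vol Q<12$ for
$$Q=\Big\{u\geq0:\ \sum a_iu_i\leq1,\ \sum u_i\leq3/h\Big\},$$
where $\kappa\geq a_1\geq a_2\geq a_3$ and $\sum a_i=\kappa+h$.

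Write $a_3=h\zeta$, so that $\zeta\geq1-\kappa/h\geq-2/3$. If $\zeta\geq1/4$, then $a_1a_2a_3\geq\kappa\cdot\frac{3h}4\cdot\frac h4$, and $v\leq16/3$. Let $\zeta<1/4$. The slice $\sum u_i=u$ lies in the triangle $(a_1-a_3)u_1+(a_2-a_3)u_2\leq1-a_3u$. Moreover $(a_1-a_3)(a_2-a_3)\geq(\kappa-h\zeta)h(1-2\zeta)$. Integration over $0\leq u\leq3/h$ gives
$$v\leq\frac{9(1-3\zeta+3\zeta^2)}{(1-\zeta h/\kappa)(1-2\zeta)}.$$
Since $3/5\leq h/\kappa\leq1$, the bound $v<12$ follows from $5-7\zeta-21\zeta^2>0$ on $[-\frac23,0]$ and $1-3\zeta-\zeta^2>0$ on $[0,\frac14]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
We first find $n'<\kappa+h$, depending only on $\kappa,h$, such that every ample $\Q$-divisor $H$ satisfying \eqref{eq:hyp} has the following property.
\begin{itemize}
\item[$(*)$] For $q\gg0$ there is a section of a Cartier multiple $jH$, with $j\leq n'q$, whose class spans a one dimensional ideal of $\O_X/\fa^{[q]}$.
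\end{itemize}

\textbf{Step 1:} The convex body.

If $Z=\{x\}$, let $P$ be the body of $H$ from Section \ref{sec:ok}. If $\fa=(z_1^2,z_2,z_3)$, order monomials first by the weights $(\frac12,1,1)$, and record an exponent as $(i_1/2,i_2,i_3)$. If $Z=\{x,y\}$, take the semigroup of lowest exponents at $x$ of those sections whose order at $y$ is at least their order at $x$. Filtering by the powers of $\fa$ shows that this semigroup and its analogue at $y$ together have at least $h^0(jH)$ elements in degree $j$. We name the points so that the body $P$ at $x$ has the larger volume.

In all cases $6\vol P\geq H^3/\length Z$. Let $E$ be the exceptional divisor of the blowup of $\fa$. Then $H-E/\kappa$ is nef. So for $c<1/\kappa$ and large $j$, the sections of $jH$ surject onto $\O_X/\fa^{\lfloor cj\rfloor}$. Hence the semigroups generate their lattices, and Lemma \ref{lem:convex} applies to $P$.

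Suppose that $(1,1,1)/n_1$ is interior to $P$. Then there is a section of degree $n_1q+O(1)$ with lowest monomial $(z_1z_2z_3)^{q-1}$, or $z_1^q(z_1z_2z_3)^{q-1}$ in the tangent case. All higher monomials lie in $\fa^{[q]}$. In the case of two points, multiply by a fixed section vanishing at $y$ but not at $x$. The order at $y$ is then at least $3q-2$, so the class at $y$ is zero. This proves $(*)$.
\smallskip

\textbf{Step 2:} Cutting down to a surface.

Otherwise there is a nonzero $f\in H^0(lH\otimes\fa^{\lceil Ul\rceil})$. We rescale $H$, together with $\kappa,h,U,l$, so that $H$ is very ample. Suppose that a linear form $\xi\neq0$ on $\O_X/\fa^{[q]}$ kills $H^0(jH)$. Let $b$ be maximal with $f^b\xi\neq0$, and put $t=bl/q$. Since $\fa^{3q}\subseteq\fa^{[q]}$, we have $t\leq3/U$, and $f^b\xi$ is annihilated by $\fa^{\lceil(3-Ut)q\rceil}$.

The form $f^b\xi$ is also annihilated by $f$, hence by a fixed product of ideals of components of $\dv f$. Multiplying it by a section of bounded degree, we get a nonzero form annihilated by the ideal of a single component $S$. On $S$ the ideal $\fa$ has a reduction with two generators, so $\fa^{2q+O(1)}\subseteq\fa^{[q]}$ there. Sections of large degree lift from $S$ to $X$. Lemma \ref{lem:surf} now gives
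$$\frac jq\leq t+\kappa+\frac h6\min\{2,3-Ut\}^2+o(1)\leq\kappa+\max\Big\{\frac1U+\frac{2h}3,\frac3U\Big\}+o(1),$$
where the second inequality uses convexity on $[1/U,3/U]$. The maximum is less than $h$. For larger $j$ the map $H^0(jH)\to\O_X/\fa^{[q]}$ is therefore surjective, which proves $(*)$.
\smallskip

\textbf{Step 3:} Taking traces.

Choose a rational $\eta>0$ with $(1-\eta)n>n'$. Choose $\Delta$ and a small $t$ giving equality in \eqref{eq:S}, and put $H=(L-t\Delta/n)/(1-\eta)$. Then $H$ is ample and $H-L$ is big. Hence $H^d\cdot Y\geq L^d\cdot Y$ for every $d$-dimensional $Y$ through a generic point, and $H$ satisfies \eqref{eq:hyp}.

For $q\gg0$, multiply the section in $(*)$ by a nonzero section of $K_X+\lceil q(nL-t\Delta)\rceil-jH$ defined over $k$. The latter is a unit along $Z$. The trace of the product lies in $S^0_-(X,K_X+nL)$ and spans a one dimensional ideal of $\O_Z$. Being nonzero and defined over $k$, this space also contains a unit along $Z$. So it separates $Z$. \qed

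\section{Curves and surfaces through generic points}\label{sec:adj}
From now on $X$ is a minimal threefold of general type, $L=K_X$ and $V=L^3$. For a surface $S\subset X$, let $\tilde S$ be the minimal resolution of its normalization. Adjunction reads
$$K_{\tilde S}+\Delta_S=(K_X+S)|_{\tilde S},\qquad\Delta_S\geq0 .$$

Let $Z=(x,y)$ be admissible, and put $k_1=\overline{k(x)}$. Let $X'\to X$ be the blowup of $x$, with exceptional divisor $E$. We consider a curve $C$ with $\delta=L\cdot C$ and multiplicities $m\geq m'$ as in Section \ref{sec:gen}, and \emph{we assume $m\geq2$}. The curves with given $(\delta,m,m')$ form a countable union of constructible families over $k_1$. So we may and do take $C$ defined over $k_1$.

\subsection{Adjunction on surfaces}
The first lemma follows the use of adjunction in \cite{BS08}.

\begin{lem}\label{lem:onS}
Let $S$ be a surface through a generic point, along which $L$ is Cartier. If $S\cdot C<m$, then $\delta\geq2$, $m\leq\delta+1$ and $m+m'\leq2\delta+1$.
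\end{lem}
\begin{proof}
Let $S$ be defined over $k'$, and let $z\in S$ be $k'$-generic. Take a conjugate $(\Gamma,z,z')$ of $(C,x,y)$. Since $S\cdot\Gamma<m$, we have $\Gamma\subset S$. If $z'$ is a point of $X$, it is also $k'$-generic on $S$, because $\overline{k(z')}=\overline{k(z)}$. So the strict transform $\tilde\Gamma\subset\tilde S$ still has the multiplicities $m,m'$.

A sufficiently general smooth point of $\Gamma$ is the $m$-fold point of a $k'$-conjugate of $\Gamma$. Hence $m\leq\tilde\Gamma^2$. The Hodge index theorem gives $\tilde\Gamma^2\leq\delta^2$, so $\delta\geq2$. Since $K_{\tilde S}\cdot\tilde\Gamma\leq\delta+m-1$, the genus formula gives
$$m(m-2)+m'(m'-1)\leq\delta^2+\delta+1 .$$
This excludes $m\geq\delta+2$ and $m=m'=\delta+1$.
\end{proof}

Until the end of Section \ref{sec:vol} we assume that $X$ is Gorenstein. Then $V$ is even, because $\chi(L)+\chi(-L)-2\chi(\O)=-V/2$ on a resolution.

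\begin{lem}\label{lem:mu}
Let $S$ be a surface with $\mu=\mult_xS\geq2$, and put $A=L^2\cdot S$. Then
$$\eps_0\mu\leq A^2/V,\qquad\eps_0\mu(\mu-2)\leq3A+A^2/V .$$
\end{lem}
\begin{proof}
Some conjugate of $S$ passes through $x$ and is smooth there. It meets $S$ in an effective integral $1$-cycle of multiplicity at least $\mu$ at $x$. So $L\cdot S^2\geq\max\{1,\eps_0\mu\}$. The Hodge index inequality gives $L\cdot S^2\leq A^2/V$. This proves the first claim, and also that $A\geq2$.

The divisor $K_{\tilde S}+2L$ is pseudo-effective. Indeed, its minimal model program contracts only $L$-trivial $(-1)$-curves. It ends with a nef divisor unless it reaches $(\mathbb P^2,\O(1))$, which has $A=1$. Now intersect $K_{\tilde S}\leq(L+S-(\mu-2)E)|_{\tilde S}$ with the nef class $L-\eps_0E$, where $\tilde S$ is formed from the strict transform in $X'$ and $S$ on the right is pulled back. We obtain $-2A\leq A+L\cdot S^2-\eps_0\mu(\mu-2)$.
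\end{proof}

Let $(\Gamma,z,z')$ be a conjugate of $(C,x,y)$ such that $k_1(z)$ has transcendence degree one over $k_1$. The curve $\Gamma$ is defined over $\overline{k_1(z)}$. It is not defined over $k_1$, because its singular point $z$ is not. So its $k_1$-conjugates are dense in a surface $S$, which we call \emph{the surface swept by $\Gamma$}. This surface is smooth at general points of $\Gamma$. Put $m''=m'$ if $m'\geq2$, and $m''=0$ otherwise.

\begin{lem}\label{lem:swept}
With $\nu=\mult_zS$, we have
$$(K_X+S)\cdot\Gamma+\tilde\Gamma^2+2\geq\max\{\nu-1,1\}\,m+m''.$$
The same holds for the strict transforms on $X'$.
\end{lem}
\begin{proof}
The left side equals $2p_a(\tilde\Gamma)+\Delta_S\cdot\tilde\Gamma$. Each point of $\Gamma$ makes a nonnegative contribution to it, from the singularities of $\tilde\Gamma$ and from $\Delta_S$.

At a point which is not $k_1$-rational, $X$ is smooth, $\tilde S\to S$ is the normalization, and $\Delta_S$ is the conductor. If such a point has multiplicity $r\geq2$ on $\Gamma$, it contributes at least $r$. For either $S$ is smooth there and the contribution is at least $r(r-1)$, or $S$ is not normal there and the conductor lies in the maximal ideal. This accounts for $m''$ when $z'$ is a point of $X$. It also settles the case $\nu=1$, where an infinitely near $z'$ contributes $m'(m'-1)$.

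Let $\nu\geq2$. Blow up the $k_1$-closure of $z$, a curve $B$ which is smooth at $z$. The conductor drops by $(\nu-1)E_B$, and the strict transform $\Gamma_1$ meets $E_B$ over $z$ with multiplicity at least $m$. If $z'$ is the tangent direction of $B$, this multiplicity is at least $m+m'$. If $z'$ is another direction, choose coordinates with $B=\{z_1=z_2=0\}$ and $z'=\partial/\partial z_1$. Comparing the charts $(z_1,z_2/z_1,z_3)$ and $(z_1,z_2/z_1,z_3/z_1)$ shows that $\Gamma_1$ has a point of multiplicity at least $m'$ over $z$. This point contributes at least $m''$.
\end{proof}

\subsection{Frobenius adjunction along a curve}
Put $\gamma(0)=\gamma(1)=0$, $\gamma(2)=2$, $\gamma(3)=3$, and $\gamma(r)=2r-2$ for $r\geq4$. At an $r$-fold point of a curve in a smooth threefold, the conductor $\fc$ has degree at least $\gamma(r)$ on the normalization. Indeed, for $r\geq2$ we have $\fc\subseteq\fm$, so $\deg\fc\geq r$. Also $\length(\tilde\O/\O)\geq\length(\tilde\O/\fm^2\tilde\O)-4=2r-4$, so $\deg\fc\geq2r-3$. Equality here forces $\fc=\fm$ and $r=3$.

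Define
$$\eps=\frac\delta m,\qquad\rho(D)=\frac{D\cdot C}m,\qquad\lambda=2+\frac{\delta+2-\gamma(m')}m .$$
Since the conjugates of $C$ are dense in $X$, $\rho$ is nonnegative on effective divisors. We will use the condition
\begin{equation}\label{eq:H}
\eps<1,\quad\text{and}\quad L^2\cdot S>\eps^2\mult_xS\ \text{ for every surface }S\ni x.
\end{equation}

\begin{prop}\label{prop:Fadj}
Assume \eqref{eq:H}. Then $\lambda>0$, and the following hold.

(i) $\mult_xD\leq\rho(D)+\lambda\mult_CD$ for every effective $\Q$-divisor $D$.

(ii) If two sections $f_1,f_2$ of a line bundle $R$ have order at least $u>\rho(R)$ at $x$, then $\length\O_{X,C}/(f_1,f_2)\geq4(u-\rho(R))^2/\lambda^2$.
\end{prop}
\begin{proof}
Let $\fp$ be the maximal ideal of $\O_{X,C}$. Let $\mathfrak b\neq0$ be generated by sections of $R$ of order at least $u>\rho(R)$ at $x$, so that $\mathfrak b\subseteq\fp$. Let $N_q$ be maximal with $\mathfrak b^{N_q}\not\subseteq\fp^{[q]}$, and let $c=\lim N_q/q$ be the $F$-pure threshold. We claim that
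\begin{equation}\label{eq:fpt}
c\,(u-\rho(R))\leq\lambda .
\end{equation}
Such ideals exist because $V>\eps^3$, so the claim gives $\lambda>0$. It gives (i), because $c\geq1/\mult_CD$ for the ideal of a Cartier divisor $D$. It gives (ii) by the inequality $e(\mathfrak b)\geq4/c^2$ for $\fp$-primary $\mathfrak b$ \cite{TW04}.
\smallskip

\textbf{Step 1:} Auxiliary parameters.

There is a nonzero section $g_1$ of some $l_1L$ of order greater than $\eps l_1$ at $x$. Let $S_i$ be the components of $\dv g_1$ through $x$. By \eqref{eq:H} and counting, there are sections $h_i$ of some $l_0L$ whose restrictions to $S_i$ are nonzero of order greater than $\eps l_0$ at $x$. Take sections $a_i$ of a fixed multiple of $L$ that vanish on $S_j$ exactly for $j\neq i$. For large $N$, a large $p$-power of $\sum a_ih_i^N$ is a section $g_2$ of some $l_2L$ with two properties. It vanishes on no $S_i$. In $\O_{X,x}$ it is congruent modulo $g_1$ to an element $g_2^*$ of order greater than $\eps l_2$.

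Both $g_1$ and $g_2$ vanish on $C$, so they form a system of parameters of $\O_{X,C}$. We may assume that $m$ divides $l_1,l_2$ and that $u$ is an integer.
\smallskip

\textbf{Step 2:} A trace map on the curve.

Take a product $f\notin\fp^{[q]}$ of $N_q$ generators of $\mathfrak b$. Choose first $b_1$ and then $b_2$ maximal with $g=fg_1^{b_1}g_2^{b_2}\notin\fp^{[q]}$. Then $\fp^Ng\subseteq\fp^{[q]}$ for some $N$ independent of $q$. Put $l=b_1l_1+b_2l_2$. Modulo $\fp^{[q]}$, $g$ equals $g^*=fg_1^{b_1}(g_2^*)^{b_2}$, which has order at least $N_qu+\eps l$ at $x$.

Let $C'\subset X'$ be the strict transform of $C$, and put
$$\mathcal A=\O_{X'}\big((1-q)K_{X'}-N_q(R-uE)-l(L-\eps E)\big).$$
The maps $\Tr^e(g\,\cdot)$ away from $E$ and $\Tr^e(g^*\cdot)$ near $E$ glue to a nonzero map $F^e_*\mathcal A\to\O_{C'}$, which kills $I_{C'}^N\mathcal A$. Restrict it to the last $I_{C'}^i\mathcal A$ on which it is nonzero. The ideals $I_{C'}^i$ with $i<N$ are quotients of sums of copies of a fixed line bundle $\mathcal N$. So we obtain a nonzero map $F^e_*(\mathcal A\otimes\mathcal N|_{C'})\to\O_{C'}$.

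Multiply the source by the conductor $\fc$ of $C'$. It becomes a line bundle $\mathcal B$ on the normalization $\tilde C$, with $\deg\mathcal B=\mathcal A\cdot C'+O(1)$. The image of $F^e_*\mathcal B$ is an $\O_{\tilde C}$-module contained in $\O_{C'}$, hence in $\fc$. By duality on $\tilde C$,
$$\deg\mathcal B+q\deg\fc+(q-1)(2g(\tilde C)-2)\leq0 .$$
Here $\mathcal A\cdot C'=(1-q)(\delta+2m)+N_qm(u-\rho(R))$ and $\deg\fc\geq\gamma(m')$. Dividing by $qm$ and letting $q\to\infty$ proves \eqref{eq:fpt}.
\end{proof}

\section{A volume inequality for Gorenstein minimal threefolds}\label{sec:vol}
We keep the notation of Section \ref{sec:adj}. A curve which is too singular at a generic point forces the volume to be small.

\begin{thm}\label{thm:vol}
Assume \eqref{eq:H} and $\lambda^2<4m$. Assume also that $m>\delta+1$ or $m+m'>2\delta+1$. Then
$$V\leq\Phi:=w\,\eps^3(1+3\lambda+\lambda^2),\qquad\text{where } w=\Big(1-\frac{\lambda^2}{4m}\Big)^{-1}.$$
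\end{thm}
\begin{proof}
\textbf{Step 1:} For every big $R$ we have $\varphi_R(u)\leq w\min\{u,\rho(R)\}^2$.

The statement is numerical, so we may assume that $R$ is defined over $k$. It is clear for $u\leq\rho(R)$. Let $u>\rho(R)$, and suppose that $W_{j,ju}$ has no fixed curve for divisible $j$. Two general sections of order $ju$ define divisors on $X'$ which contain $C'$ and have finite intersection on $E$. By Proposition \ref{prop:Fadj} (ii), the base points $C'\cap E$ absorb at least $4mj^2(u-\rho(R))^2/\lambda^2$ of this intersection. Hence
$$\varphi_R(u)\leq u^2-\frac{4m}{\lambda^2}(u-\rho(R))^2\leq w\rho(R)^2 .$$
For the other $u$, apply Lemma \ref{lem:mono} with $u_0$ tending to the infimum of the values that have a fixed curve, and use continuity.
\smallskip

\textbf{Step 2:} A fixed surface.

Let $z\in C$ be $k_1$-generic, and let $(\Gamma,z,z')$ be a conjugate of $(C,x,y)$. Let $\Sigma\supset C$ be the surface swept by $\Gamma$. Put
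$$\mu=\mult_x\Sigma,\qquad\nu=\mult_z\Sigma=\mult_C\Sigma,\qquad\rho=\rho(\Sigma).$$
Lemma \ref{lem:onS} gives $\rho\geq1$. Proposition \ref{prop:Fadj} (i), applied to $C$ and to $\Gamma$, gives
\begin{equation}\label{eq:munu}
\mu\leq\rho+\lambda\nu,\qquad\nu\leq\rho+\lambda .
\end{equation}
Put $\beta=1+\lambda$ and $M=\max\{\beta,\mu/\rho\}$. Then $M\leq1+\lambda+\lambda^2$.

Let $R\geq0$ not contain $\Sigma$. Some $k_1$-conjugate of $\Gamma$ is not contained in $R$, and it has its $m$-fold point on $C$. So $\mult_CR\leq\rho(R)$, and Proposition \ref{prop:Fadj} (i) gives
\begin{equation}\label{eq:R}
\mult_xR\leq\beta\rho(R).
\end{equation}

\textbf{Step 3:} Integration.

Let $\sigma\Sigma+R\sim_\Q L$ be effective of multiplicity at least $u$ at $x$, with $R$ as above. By \eqref{eq:R},
$$u\leq\sigma\mu+\beta(\eps-\sigma\rho)\leq\beta\eps+(M-\beta)\sigma\rho,\qquad\sigma\rho\leq\eps .$$
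Thus $u\leq M\eps$. If $u>\beta\eps$, then $\sigma\rho\geq(u-\beta\eps)/(M-\beta)$. Removing this fixed multiple of $\Sigma$ and applying Step 1 to the residual class, we get
$$\varphi_L(u)\leq w\Big(\frac{M\eps-u}{M-\beta}\Big)^2\qquad(\beta\eps<u<M\eps).$$
For $u\leq\beta\eps$ we apply Step 1 to $L$ itself. Therefore
\begin{equation}\label{eq:M}
V=3\int\varphi_L\leq w\eps^3\big(1+3(\beta-1)+M-\beta\big)=w\eps^3(2\lambda+M)\leq\Phi .
\end{equation}
This proves the theorem.
\end{proof}

Curves of degree one need a different surface.

\begin{prop}\label{prop:line}
If $\delta=1$ and $m\geq2$, then $m=2$, $m'\leq1$ and $V=2$.
\end{prop}
\begin{proof}
Conjugate $C$ so that a $k_1$-generic point of $C$ is moved to $x$. The resulting curve $\Gamma$ is smooth at $x$, and its marked point has transcendence degree one over $k_1$. Let $S$ be the surface swept by $\Gamma$, and put $\mu=\mult_xS$ and $r=S\cdot C$. Lemma \ref{lem:onS} gives $r\geq m$.

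An effective $R$ not containing $S$ has $\mult_xR\leq R\cdot C$. If $\sigma S+R\sim_\Q L$ has multiplicity at least $u$ at $x$, then $u\leq1+\sigma(\mu-r)$. As $V>1$, we have $\mu>r$. For $u>1$, remove the fixed part $\frac{u-1}{\mu-r}S$. The remaining leading forms have normalized degree $(\mu-ru)/(\mu-r)$. Integrating as above gives $V\leq\mu/r$.

Apply Lemma \ref{lem:swept} on $X'$. We have $\tilde\Gamma^2\leq0$, since otherwise the Hodge index theorem would give $\tilde\Gamma\equiv L$, whereas $E\cdot\tilde\Gamma=1$. So $5+r-\mu\geq m+m''$. Thus $2\leq V\leq1+(\mu-r)/m\leq(5-m'')/m$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
A curve violating one of the bounds has $m\geq2$, after exchanging $x$ and $y$ if necessary. By Proposition \ref{prop:line} it has $\delta\geq2$. It then satisfies $m>\delta+1$ or $m+m'>2\delta+1$. We use freely that $\Phi$ increases with $\eps,\lambda$ and $1/m$. In Steps 1--3, $y$ is absent.
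\smallskip

\textbf{Step 1:} $\eps_0\geq1/2$.

Otherwise choose $C$ with $\eps<\min\{\frac12,1.01\,\eps_0\}$. We check \eqref{eq:H}. A surface with $A\leq\eps^2\mu$ has $\mu\geq5$. But Lemma \ref{lem:mu} gives $\mu-2\leq1.01(\frac32+\frac\mu{16})$, so $\mu<4$. Now $m\geq2\delta+1\geq5$. With $s=1/m$ we have $\eps\leq(1-s)/2$ and $\lambda\leq(5+3s)/2$. Hence
$$\Phi\leq\frac{59}{32}\cdot\frac{(1-s)^3(1+s)}{1-2s}<1.9,$$
contradicting Theorem \ref{thm:vol}.
\smallskip

\textbf{Step 2:} $\mu\leq2A$ for every surface.

If $\mu\geq2$, Lemma \ref{lem:mu} now gives $\mu\leq A^2$ and $\mu(\mu-2)\leq A^2+6A$. So $\mu\leq\min\{A^2,A+3\}\leq2A$. In particular \eqref{eq:H} holds whenever $\eps\leq2/3$.
\smallskip

\textbf{Step 3:} If $V\geq6$, then $\eps_0\geq3/5$ and $\mu\leq6A/5$.

Let $\eps<3/5$, so that $m\geq4$. If $m\leq6$, then $\eps\leq1/2$, $\lambda\leq3$ and $\Phi\leq38/7$. If $m\geq7$, then $\lambda<2.89$ and $\Phi<5.6$. Both contradict Theorem \ref{thm:vol}.

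For $\mu\geq2$, Lemma \ref{lem:mu} now gives $\mu\leq5A^2/18$ and $\mu(\mu-2)\leq5A+5A^2/18$. If $\mu>6A/5$, the first inequality forces $A\geq5$ and the second forces $\mu\leq7$. So $(A,\mu)=(5,7)$, which violates the first. In particular, for $V\geq6$ condition \eqref{eq:H} holds whenever $\eps\leq4/5$.
\smallskip

\textbf{Step 4:} If $m+m'>3\delta$, then $(\delta,m,m')=(2,4,3)$.

Here $\frac12\leq\eps<\frac23$ and $m'>\delta$. For $\delta=2$ the only other triple is $(2,4,4)$, which has $\Phi<1.2$. For $\delta\geq3$ we have $m\geq5$ and $\gamma(m')=2m'-2\geq6\delta-2m$. So $\lambda\leq4.4-5\eps$ and $w<1.23$. On this interval $\eps^3(33.56-59\eps+25\eps^2)<1.6$, the maximum being near $0.651$. Hence $\Phi<2$.
\smallskip

\textbf{Step 5:} If $V\geq6$ and $m+m'>5\delta/2$, then $(\delta,m,m')=(2,3,3)$.

Here $\frac35\leq\eps<\frac45$, and no other triple has $\delta=2$. For $\delta=3$, either $m=m'=4$ and $\Phi<4.9$, or $m=5$, $m'\geq3$ and $\Phi<4.3$. For $\delta\geq4$ we have $m\geq6$, $m'\geq4$ and $\gamma(m')\geq5\delta-2m-1$. So $\lambda\leq4.5-4\eps$ and $w<1.23$. The function $\eps^3(34.75-48\eps+16\eps^2)$ increases on this interval and stays below $3.4$. Hence $\Phi<4.2$.
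\smallskip

\textbf{Step 6:} The two remaining triples.

We use \eqref{eq:M} and the notation of its proof. For $(2,4,3)$ we have $\lambda=9/4$, $w\eps^3=32/175$ and $V\geq2$. For $(2,3,3)$ we have $\lambda=7/3$, $w\eps^3=32/59$ and $V\geq6$. In both cases $M=\mu/\rho>6.39$. By \eqref{eq:munu}, $\nu>2.3\rho$, so $\nu\geq3$.

Also $\mu\geq7$, so $L^2\cdot\Sigma\geq4$ by Step 2. The Hodge index theorem gives $\tilde\Gamma^2\leq1$. Lemma \ref{lem:swept} now reads $(\nu-1)m+3\leq m\rho+5$. Thus $\nu\leq\rho+\frac53<\frac\nu{2.3}+\frac53$, which contradicts $\nu\geq3$.
\end{proof}

\section{Effectivity of pluricanonical maps for threefolds}\label{sec:main}
We now prove Theorem \ref{thm:main}. By Section \ref{sec:gen}, it is enough to separate admissible subschemes.

\subsection{Gorenstein case}
By Theorem \ref{thm:mult} and \eqref{eq:e}, the inequalities \eqref{eq:hyp} hold for $L=K_X$ with the following constants.
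$$\renewcommand{\arraystretch}{1.15}
\begin{array}{c|c|c|c|c}
K_X^3&\length Z&\kappa&h&\kappa+h\\\hline
\geq2&1&2&2&4\\
\geq2&2&3&2&5\\
\geq6&1&5/3&4/3&3\\
\geq6&2&5/2&3/2&4
\end{array}$$
Theorem \ref{thm:crit} gives parts (1) and (2).

\subsection{Large characteristic}
Suppose that part (3) fails. Then there are counterexamples $X_i$ with $K_{X_i}^3\leq4$ in characteristics $p_i\to\infty$. By part (1) and a general projection, $X_i$ is birational to a hypersurface in $\mathbb P^4$ of degree at most $4\cdot6^3$. Such hypersurfaces are parametrized by a scheme of finite type over $\mathbb Z$. Let $T$ be a closed subset that is minimal among those containing the points of infinitely many $X_i$, and keep only these $X_i$. Then $T$ is irreducible and dominates $\operatorname{Spec}\mathbb Z$. Each nonempty open subset of $T$ contains all but finitely many of the points.

Let $Y$ be a resolution of the geometric generic hypersurface over $T$. Any finite amount of data on $Y$ spreads out over a finite cover of an open subset of $T$. For $i\gg0$ we obtain smooth fibres $Y_i$ birational to $X_i$.

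The variety $Y$ is not uniruled, since a free rational curve would spread out. After blowing up, it therefore maps to a minimal model $Y_0$. Write $K_Y=L+E$, where $L$ is the pullback of $K_{Y_0}$ and is semiample by abundance. By the negativity lemma, $L_i$ and $K_{X_i}$ agree on a common birational model. So $L$ is big and $E$ is integral, and all discrepancies of $Y_0$ are integers. A terminal threefold point of index $r>1$ has a divisor of discrepancy $1/r$ \cite{Kaw92}, so $Y_0$ is Gorenstein. Thus $|K_Y+4L|$ is birational by \cite{CCZ07}. Also $|K_Y+3L|\neq\emptyset$, by Riemann--Roch, vanishing and Miyaoka's inequality $\chi(\O_{Y_0})<0$. Both facts persist on $Y_i$ for $i\gg0$.

It remains to show that, for $n=3,4$, all these sections lie in $S^0_-$. After a further blowup choose $\Delta\geq0$ on $Y$ with simple normal crossing support, $\lfloor\Delta\rfloor=0$ and $D=nL-\Delta$ ample. For such $D$, Hara's theorem \cite[Sections 3 and 4]{Har98} says that $\Tr^e\colon H^0(K+\lceil qD\rceil)\to H^0(K+\lceil D\rceil)$ is surjective for all $e$ on the geometric fibres of positive characteristic over a dense open subset of the base. Since $Y_i$ is smooth and $D_i$ is ample, \cite[Proposition 2.3 (iii)]{Zha20} and its proof give
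$$S^0_-(Y_i,K_{Y_i}+nL_i)=H^0(Y_i,K_{Y_i}+nL_i).$$

We identify $H^0(Y_i,K_{Y_i}+jL_i)$ with $H^0(X_i,(j+1)K_{X_i})$; this is compatible with traces. Let $s$ be any nonzero pluricanonical section. By the last display, for small $t$ and all $e$, every element of $H^0(X_i,(n+1)K_{X_i})$ is the trace of a section divisible by $s^{\lfloor qt\rfloor}$. Every effective $\Q$-divisor on $X_i$ is bounded by some $\dv s$. Hence $S^0_-(X_i,K_{X_i}+nK_{X_i})=H^0(X_i,(n+1)K_{X_i})$, and $X_i$ is not a counterexample. This proves part (3).

\subsection{Irregular case}
Let $a\colon X\to\mathsf A$ be a nonconstant morphism to an abelian variety, and $\Theta$ the pullback of a very ample divisor. As in \cite{Zha20}, we use continuous global generation.
\smallskip

\textbf{Step 1:} For $N\gg0$, the divisor $L_N=K_X+N\Theta$ satisfies \eqref{eq:hyp}, with $(\kappa,h)=(\frac32,\frac32)$ if $\length Z=1$ and $(\frac52,\frac32)$ if $\length Z=2$.

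We have $L_N^3\to\infty$. Curves and surfaces through a generic point $x$ which are not contracted to a point satisfy $\Theta\cdot C\geq\mult_xC$ and $K_X\cdot\Theta\cdot S\geq\eps_0\mult_xS$. The others lie in the reduced fibre $F$ through $x$. This fibre avoids the singularities of $X$, and it is smooth at the generic points of $X$ that it contains. So its components have integral degree and $e_Z\leq\length Z$. It remains to consider curves $C\subset F$ when $\dim F=2$. A component of $F$ has intersection number zero with $C$. Lemma \ref{lem:onS} gives $m\leq3\delta/2$ and $m+m'\leq5\delta/2$ if $m\geq2$, and these are trivial if $m=1$.
\smallskip

\textbf{Step 2:} Nonvanishing.

Fix $n\geq7$. Take $\Delta$, a small $t$ and a large $e$ with $S_n=S^e(X,K_X+nK_X-t\Delta)$. For $3\leq j\leq n$ put
$$\mathcal F_j=a_*F^e_*\O_X(K_X+\lceil q(jK_X-t\Delta)\rceil).$$
By Fujita vanishing, $H^i(\mathcal F_j\otimes\alpha)=0$ for all $i>0$ and $\alpha\in\Pic^0\mathsf A$. So the spaces $H^0(\mathcal F_j\otimes\alpha)$ form a vector bundle. As $\alpha$ runs over any nonempty open set, they generate $\mathcal F_j$ \cite[Proposition 2.13]{PP03}. Let $V_j(\alpha)\subseteq H^0((j+1)K_X+a^*\alpha)$ be their images under the trace.

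By Step 1, Theorem \ref{thm:crit} and \eqref{eq:S}, the map $\mathcal F_j\to a_*\O_Z$ is surjective for $j\geq2+\length Z$. In particular $V_j(\alpha)$ does not vanish at a given generic point when $\alpha$ is general. By the projection formula,
\begin{equation}\label{eq:prod}
V_{n-4}(\alpha)V_3(-\alpha)\subseteq S_n,\qquad V_{n-8}(-\alpha-\alpha')V_3(\alpha)V_3(\alpha')\subseteq S_n,
\end{equation}
the second for $n\geq11$. The first inclusion shows that $S_n\neq0$.
\smallskip

\textbf{Step 3:} Birationality.

Let $n\geq11$, and suppose that $S_n$ does not separate an admissible $Z$ of length two. Let $\mathsf P\to\Pic^0\mathsf A$ be the group of pairs consisting of $\alpha$ and a generator of $a^*\alpha|_Z$ up to scalars. It is a torsor under $G=\mathbb G_m$ or $\mathbb G_a$. Its class is $a(x)-a(y)\in\mathsf A$ or $da(y)\in T_0\mathsf A=H^1(\Pic^0\mathsf A,\O)$, respectively.

Trivialize $K_X$ on $Z$. By \eqref{eq:prod}, for general $\alpha$ and $j=3,n-8,n-4$, the space $V_j(\alpha)|_Z$ is the line spanned by a generator. These lines define rational sections $\sigma_j$ of $\mathsf P$. Moreover the products
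$$\sigma_{n-8}(-\alpha-\alpha')\sigma_3(\alpha)\sigma_3(\alpha')\qquad\text{and}\qquad\sigma_{n-4}(\alpha)\sigma_3(-\alpha)$$
are constant. Taking $\alpha'$ general in the first shows that $\sigma_3$ is regular everywhere. By the second, so is $\sigma_{n-4}$.

The torsor is therefore trivial, which means that $a$ maps $Z$ to a reduced point. Then $\mathsf P=\Pic^0\mathsf A\times G$, and the $G$-component of $\sigma_{n-4}$ is constant because $G$ is affine. So for general $\alpha$ the spaces $V_{n-4}(\alpha)$ map into one proper subsheaf of $a_*\O_Z$. This contradicts the surjectivity of $\mathcal F_{n-4}\to a_*\O_Z$, and proves part (4). \qed

\subsection{Optimality}\label{sec:ex}
A general surface $S$ of degree $10$ in $\mathbb P(1,1,2,5)$ is smooth in every characteristic, with $K_S=\O(1)$ and $K_S^2=1$. Sections of $4K_S$ do not involve the variable of weight $5$, so they define a map of degree two. If $C$ is a smooth curve of genus two, then $X=S\times C$ has $K_X^3=6$, and $|4K_X|$ is not birational.

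In characteristic $5$, let $X\subset\mathbb P^4$ be the Fermat sextic $f=\sum x_i^6=0$. Then $K_X=\O(1)$ and $K_X^3=6$. The trace on $X$ is induced by $g\mapsto\Tr^1(f^4g)$ on the polynomial ring. Each monomial of $f^4$ is divisible by the fifth power of a monomial of degree four. So the image lies in $(x_0,\dots,x_4)^4$ and contains no nonzero cubic. Hence $S^0_-(X,K_X+2K_X)=0$.

\end{document}
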